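\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\Var{{\rm Var}\,}
\def\one{\mathbf{1}}
\def\T{{\mathcal T}}
\def\TT{{\mathbf T}}
\def\II{{\mathbf I}}
\def\GW{{\tt GW}}
\def\UNIF{{\tt UNIF}}
\def\rtt{{\mathbf 0}}

\begin{document}

\title{Invasion Percolation and the Limit Uniform Measure\\ on Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Invasion percolation on a supercritical Galton-Watson tree selects a single ray. For every offspring distribution with finite mean, we determine whether the law of this ray, given the tree, is absolutely continuous with respect to the limit uniform measure. If the offspring variance is finite, the two measures are almost surely equivalent. If it is infinite, they are almost surely singular. Absolute continuity was previously known under more than ten moments together with a bound on the probability of having one child. We also show, assuming only a finite mean, that annealed limit laws for the invasion far from the root hold on almost every tree. For finite variance this gives a quenched limit law for the number of invaded vertices at depth $n$.
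\end{abstract}

\section{Introduction}

Give the edges of an infinite, locally finite rooted tree $T$ independent weights, uniform on $[0,1]$. \emph{Invasion percolation} \cite{WW} grows a subtree from the root $\rtt$ by repeatedly adding the lightest edge on its boundary. The procedure has no parameter, yet it finds the critical point of Bernoulli percolation by itself, and so its output is often compared with the \emph{incipient infinite cluster} (IIC). For regular trees the comparison was made by Angel, Goodman, den Hollander and Slade \cite{AGHS}. Each of the two clusters consists of one ray, the \emph{backbone}, with finite trees attached. They look alike locally far from the root, but their laws are mutually singular.

On a regular tree both backbones are uniformly distributed, by symmetry. Now let $\TT$ be a Galton-Watson tree with offspring variable $Z\geq1$ of mean $\mu\in(1,\infty)$. The invasion cluster still has a backbone $\gamma=(\gamma_0,\gamma_1,\ldots)$, whose conditional law given $\TT$ is the \emph{invasion measure} $\nu_\TT$. The role of the uniform distribution is played by the \emph{limit uniform measure} $\UNIF_\TT$, the limit as $n\to\infty$ of the uniform distribution on generation $n$. It is also the law of the backbone of the quenched IIC constructed by Michelen \cite{michelen}. Locally defined ways of choosing a ray can be far from $\UNIF_\TT$: for instance, the exit measure of simple random walk has dimension less than $\log\mu$ unless $Z$ is constant \cite{LPP-erg}. Michelen, Pemantle and Rosenberg showed that invasion does much better for some offspring laws.

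\begin{thm}[\cite{MPR-invasion}]\label{thm:MPR}
Suppose $\E[Z^a]<\infty$ for some $a>1$, and let $\kappa:=\log\mu/\log(1/\P[Z=1])$, with $\kappa=0$ if $\P[Z=1]=0$. If
\[
2a^2\kappa^2+(3a^2+5a)\kappa-a^2+11a-4<0,
\]
then $\nu_\TT\ll\UNIF_\TT$ almost surely.
\end{thm}

The hypothesis forces $a>(11+\sqrt{105})/2\approx10.6$. It also excludes many bounded laws, such as the uniform law on $\{1,2\}$. To our knowledge Theorem \ref{thm:MPR} has not been improved. It leaves open which offspring laws give absolute continuity, whether absolute continuity can fail when $\UNIF_\TT$ has full dimension, and whether it holds in the reverse direction. We answer these questions.

Write $\P$ for the \emph{annealed} law of the tree and its weights, and $\P_\TT$ for the \emph{quenched} law, in which $\TT$ is held fixed. Let $D(\cdot\Vert\cdot)$ denote relative entropy.

\begin{thm}\label{thm:main}
Let $Z\geq1$ and $1<\mu<\infty$.
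\begin{enumerate}
\item[$(a)$] If $\E[Z^2]<\infty$, then $\nu_\TT$ and $\UNIF_\TT$ are almost surely mutually absolutely continuous. Moreover $\E[D(\nu_\TT\Vert\UNIF_\TT)]<\infty$.
\item[$(b)$] If $\E[Z^2]=\infty$, then $\nu_\TT$ and $\UNIF_\TT$ are almost surely mutually singular.
\item[$(c)$] Let $k_n/\log n\to\infty$, and let $X_n$ be a measurable function, with values in $[-1,1]$, of the weighted tree of descendants of $\gamma_{k_n}$. Then $\E_\TT[X_n]-\E[X_n]\to0$ almost surely.
\end{enumerate}
\end{thm}

Part $(c)$ turns annealed limit laws into quenched ones. As an application, we show that the limit law found in \cite{AGHS} for the generation sizes of the invasion cluster on a regular tree holds on almost every Galton-Watson tree of finite variance. Given a Poisson process of unit intensity on $(0,\infty)^2$, let $L(u)$ be the least second coordinate of a point with first coordinate at most $u$.

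\begin{corollary}\label{cor:levels}
Suppose $\E[Z^2]<\infty$. Set $\lambda:=2\mu^2/\E[Z(Z-1)]$, and let $\II_n$ be the number of invaded vertices at depth $n$. For almost every $\TT$ and all $\tau\geq0$,
\[
\E_\TT\big[e^{-\tau\lambda\II_n/n}\big]\to
\E\exp\left(-2\int_0^1\frac{\tau L(u)e^{-(1-u)L(u)}}{L(u)+\tau(1-e^{-(1-u)L(u)})}\,du\right).
\]
\end{corollary}

Letting $L$ tend to zero in this formula gives $(1+\tau)^{-2}$, the Laplace transform of the corresponding limit for the IIC in \cite{michelen}.

The threshold in Theorem \ref{thm:main} is not the familiar $Z\log Z$ condition. Nor can it be seen from dimension, since $\nu_\TT$ always has dimension $\log\mu$ (Proposition \ref{pr:dimension}). Here is a heuristic for it. When the variance is finite, the invasion at depth $n$ behaves like percolation at distance of order $1/n$ from criticality. A side branch then offers a competing route to infinity with probability of order $1/n$, so competition matters only at vertices with at least about $n$ children. Along a limit uniform ray the numbers of children are size-biased, and such vertices occur finitely often exactly when the size-biased law has finite mean.

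Our approach is taken from Michelen's treatment of critical percolation \cite{michelen}, which was developed further in \cite{AV,AL}. There, a quenched survival probability is the annealed one times a square-integrable factor depending on the tree; see also \cite{MPR-survival}. Limit laws are made quenched by cutting the tree at an intermediate depth, showing that no single vertex there carries much weight, and averaging over the independent subtrees. Part $(c)$, which is Theorem \ref{thm:transfer}, carries out this scheme for invasion. Part $(a)$, which is Theorem \ref{thm:equivalence}, applies the comparison of quenched and annealed survival to every side branch of the backbone at once. Conditioning on the maximal future weights along the backbone makes the side branches independent, so that Kakutani's theorem applies. Part $(b)$, which is Theorem \ref{thm:singular}, is proved by counting vertices of large degree along the ray.

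The Markov chain of maximal future weights, and the decomposition of the invasion cluster given this chain, are due to \cite{AGHS} for regular trees. Annealed versions for random trees appear in \cite{ABGK,MPR-invasion,GvdH}. We derive the form we need, which also keeps track of the uninvaded part of the tree. The description of $\UNIF_\TT$ by a size-biased tree comes from \cite{LPP-95}.

\begin{remark}
If $\P[Z=0]>0$ and $\TT$ is conditioned to be infinite, both measures are unchanged by deleting the vertices with finitely many descendants. What remains is a leafless Galton-Watson tree \cite[Section 5.7]{LP-book} whose offspring variance is finite exactly when that of $Z$ is. Parts $(a)$ and $(b)$ therefore hold in this setting too. We do not treat $\mu=\infty$.
\end{remark}

\section{Set-up and notation}

Trees are ordered, $\GW$ is the law of $\TT$, and $\phi(s):=\E[s^Z]$. We write $\TT_n$ for generation $n$, $Z_n:=|\TT_n|$, and $\T_n$ for the $\sigma$-field generated by the unweighted tree up to depth $n$. A vertex $v$ has depth $|v|$ and descendant tree $\TT(v)$, and $U(v)$ is the weight of the edge from its parent. For a measure $\nu$ on rays, $\nu(v)$ is the mass of the rays through $v$. Constants $c,C\in(0,\infty)$ depend only on the law of $Z$ unless we say otherwise.

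By the Seneta-Heyde theorem there are constants $c_n$ with $c_{n+1}/c_n\to\mu$ such that $Z_n/c_n\to W\in(0,\infty)$ almost surely. By the Kesten-Stigum theorem, when $\E[Z\log Z]<\infty$ we may and do take $c_n=\mu^n$, and then $\E[W]=1$. See \cite{LP-book} for both results. Writing $W(v)$ for the same limit in $\TT(v)$, we have
\[
W=\mu^{-1}\sum_{w\in\TT_1}W(w),\qquad \UNIF_\TT(v)=\mu^{-|v|}W(v)/W .
\]

An edge is $p$-open if its weight is at most $p$. Let $\theta_T(p)$ be the probability that the $p$-open cluster of the root of $T$ is infinite, and let $\theta(p):=\E[\theta_\TT(p)]$. Put $g(y):=1-\phi(1-y)$. This function is strictly concave on $[0,1]$, with $y\leq g(y)\leq\mu y$, and $\theta(p)$ is the largest solution of $\theta=g(p\theta)$. Hence $\theta$ vanishes on $[0,p_c]$, where $p_c:=1/\mu$, and $p\mapsto y:=p\theta(p)$ is an increasing homeomorphism from $(p_c,1]$ to $(0,1]$, with
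\begin{equation}\label{eq:param}
\theta(p)=g(y),\qquad p=y/g(y).
\end{equation}
Whenever $p$ and $y$ appear together they are related in this way.

Let $\beta(v)$ be the least $p$ for which $\TT(v)$ contains a $p$-open ray from $v$; the minimum exists by compactness. The \emph{branch} of a non-root vertex $w$ is the weighted tree $\TT(w)$ together with $U(w)$, and its \emph{score} is $\beta^*(w):=\max\{U(w),\beta(w)\}$. Then $\beta(v)$ is the least score of a child of $v$. Under $\P$, the variables $\beta$ and $\beta^*$ have the continuous distribution functions $\theta(p)$ and $p\theta(p)$. In particular, siblings almost surely have distinct scores.

The invasion always has an available edge of weight at most $\beta(\rtt)$, so it never takes a heavier one. It therefore takes only finitely many edges in each branch at the root other than the one of least score. Inside the descendant tree of the winning child, it acts as invasion percolation on that tree. By induction the invasion cluster has a unique ray $\gamma$, and $\gamma_{n+1}$ is the child of $\gamma_n$ of least score. Following \cite{MPR-invasion}, we call $\beta_n:=\beta(\gamma_n)$ the \emph{pivots}. They satisfy $\beta_n=\max\{U(\gamma_{n+1}),\beta_{n+1}\}$. Let $\pi$ be the annealed law of $\boldsymbol\beta:=(\beta_n)_{n\geq0}$, and set
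\[
t_n:=\theta(\beta_n),\qquad y_n:=\beta_n\theta(\beta_n).
\]

For a ray $\xi$, let $K_n(\xi)$ be the number of siblings of $\xi_{n+1}$. Let $S_n(\xi)$ consist of $K_n(\xi)$, the birth rank of $\xi_{n+1}$, and the unweighted descendant trees of these siblings. The sequence $(S_n(\xi))_{n\geq0}$ encodes the pair $(\TT,\xi)$. For $n<|v|$, define $K_n(v)$ and $S_n(v)$ in the same way from the path to $v$.

For $0\leq y<1$ define a probability distribution on $\{0,1,\ldots\}$ by
\[
q_y(k):=\frac{(k+1)\P[Z=k+1](1-y)^k}{\phi'(1-y)} .
\]
Throughout, $K$ has law $q_0$, so that $\E[K]=\phi''(1)/\mu$. Put
\[
z(y):=\E[(1-y)^K]=\phi'(1-y)/\mu,\qquad \psi(y):=\E[\min\{1,yK\}] .
\]
Let $Q$ be the law of a triple $S$ made of $K$, a uniform rank in $\{1,\ldots,K+1\}$, and independent Galton-Watson trees $T^1,\ldots,T^K$. Summing over birth ranks gives, for $f\geq0$,
\begin{equation}\label{eq:many-to-one}
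\E\sum_{v\in\TT_n}f\big(S_0(v),\ldots,S_{n-1}(v),\TT(v)\big)=\mu^n\int f\,d(Q^{\otimes n}\otimes\GW).
\end{equation}
Finally, for $p_c<p<1$, let
\[
h_p(S):=\frac1{z(y)}\prod_{i=1}^K\big(1-p\theta_{T^i}(p)\big),\qquad dQ_p:=h_p\,dQ .
\]
Since $\E[p\theta_\TT(p)]=y$, this is a probability measure, and under it the number of siblings has law $q_y$. Note that $0<h_p\leq1/z(y)$.

\section{Quenched results}

\subsection{Pivots}

We begin with the annealed description of the tree seen from the backbone. Define
\[
r(y):=1-\frac{yg'(y)}{g(y)}=1-p\phi'(1-y).
\]
We have $g(y)-yg'(y)=\P[{\rm Bin}(Z,y)\geq2]\geq\P[Z\geq2]\,y^2$. Together with $g(y)\leq\mu y$, this gives
\begin{equation}\label{eq:r-bounds}
cy\leq r(y)\leq1-z(y)\leq\psi(y).
\end{equation}
In particular $r(y)\to0$ as $y\to0$.

\begin{proposition}\label{pr:structure}
The following hold under $\P$.
\begin{enumerate}
\item[$(a)$] The sequence $(t_n)$ is a Markov chain with $t_0$ uniform on $(0,1)$. At step $n$ it is multiplied by an independent uniform variable with probability $r(y_n)$, and otherwise it does not move.
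\item[$(b)$] Given $\boldsymbol\beta$, the families of losing branches at $\gamma_0,\gamma_1,\ldots$, with the ranks of the winners, are independent. At $\gamma_n$ the number of losing branches has law $q_{y_n}$. Given this number, the rank is uniform and the losing branches are independent branches conditioned to have score greater than $\beta_n$. In particular, $(S_n(\gamma))_{n\geq0}$ has conditional law $\bigotimes_nQ_{\beta_n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the law of one branch. The probability that the root has $k+1$ children, that the $i$th wins with a branch in $db$, and that the others have branches in $db_1,\ldots,db_k$, is
\[
\P[Z=k+1]\;B(db)\prod_{l=1}^k\one\{\beta^*(b_l)>\beta^*(b)\}\,B(db_l).
\]
The factor multiplying $B(db)$ depends on $b$ only through $p:=\beta^*(b)=\beta_0$. Its total mass over $k,i,b_1,\ldots,b_k$ is $\phi'(1-y)$. Thus, given $\beta_0=p$, the losers and the rank have the law stated in $(b)$ and are independent of the winning branch, which has law $B(\,\cdot\mid\beta^*=p)$. A branch with underlying tree $T$ has score greater than $p$ with probability $1-p\theta_T(p)$. Integrating out the weights therefore shows that $S_0(\gamma)$ has conditional law $Q_p$.

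Under $B$ the score has law $dy=\theta\,dp+p\,d\theta$. The first term corresponds to $U=p>\beta$, in which case $\theta(\beta)$ is uniform on $(0,\theta(p))$. The second corresponds to $\beta=p>U$. By \eqref{eq:param}, the first case has conditional probability
\[
\theta\,\frac{dp}{dy}=g(y)\,\frac{g(y)-yg'(y)}{g(y)^2}=r(y).
\]
This is the transition in $(a)$.

Lastly, $U$ is independent of the weighted descendant tree under $B$. So, given $\beta_0$, $\beta_1$, the rank and the losers, the weighted tree $\TT(\gamma_1)$ is a weighted Galton-Watson tree conditioned to have $\beta=\beta_1$ at its root. Repeating the argument in this tree, and so on, proves both parts.
\end{proof}

We call the distinct values taken by $(t_n)$ its \emph{levels}. By part $(a)$ they are successive products of independent uniform variables, so they form a Poisson process of intensity $dt/t$ on $(0,1)$. Given the levels, the holding times are independent and geometric, with mean $1/r(y)$ at the level $t=g(y)$.

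\begin{lemma}\label{lem:chain}
The pivots have the following properties under $\P$.
\begin{enumerate}
\item[$(a)$] For measurable $f\geq0$, $\E\sum_nf(y_n)\leq C\int_0^1f(y)y^{-2}\,dy$.
\item[$(b)$] For each $p>p_c$, $\P[\beta_n>p]$ decays exponentially in $n$.
\item[$(c)$] Almost surely $y_n\to0$ and $y_n=e^{-o(n)}$.
\item[$(d)$] The tail $\sigma$-field of $\boldsymbol\beta$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The expectation equals $\int_0^1\frac{f(y)}{r(y)}\frac{g'(y)}{g(y)}\,dy$. Use $g'(y)/g(y)\leq1/y$ and \eqref{eq:r-bounds}.

$(b)$ From any state with $\beta_n>p$, the next pivot is at most $p$ with probability at least $r(y_n)\theta(p)\geq cp\theta(p)^2$.

$(c)$ The first claim follows from $(b)$ and monotonicity. The parameters of the successive holding times therefore tend to zero, so the number of jumps by time $n$ is $o(n)$. The jumps of $-\log t_n$ are i.i.d.\ exponential variables. Hence $-\log t_n=o(n)$, and $y_n\geq t_n/\mu$.

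$(d)$ Let $A$ be a tail event, fix $\varepsilon\in(0,1)$, and let $\sigma:=\min\{n:t_n<\varepsilon\}$. Whatever the past, $t_\sigma$ is uniform on $(0,\varepsilon)$. So $(t_{\sigma+n})_{n\geq0}$ is independent of the $\sigma$-field $\mathcal G_\varepsilon$ generated by $(\sigma,t_0,\ldots,t_{\sigma-1})$. It follows that $\P[A\mid\mathcal G_\varepsilon]=a(\sigma)$, where $a(i)$ is the probability of $A$ for a chain started at time $i$ from a uniform point of $(0,\varepsilon)$.

Starting one step later has the same effect on the tail as adding one to the $l$th holding time. Adding one to a geometric variable with parameter $r$ changes its law by $r$ in total variation. Conditioning on the levels and on the other holding times, we see that $|a(i+1)-a(i)|$ is at most the expected value of $r$ at the $l$th level. This tends to zero as $l\to\infty$. Thus $a$ is constant and $A$ is independent of $\mathcal G_\varepsilon$. As $\varepsilon\downarrow0$ these $\sigma$-fields increase to that of the whole chain, so $A$ is trivial.
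\end{proof}

\subsection{Finite variance}

\begin{thm}\label{thm:equivalence}
If $\E[Z^2]<\infty$, then for almost every $\TT$ the measures $\nu_\TT$ and $\UNIF_\TT$ are equivalent, with
\begin{equation}\label{eq:density}
\frac{d\nu_\TT}{d\UNIF_\TT}(\xi)=W\int\prod_{n\geq0}h_{p_n}\big(S_n(\xi)\big)\,\pi(dp_0,dp_1,\ldots).
\end{equation}
Moreover $\E[D(\nu_\TT\Vert\UNIF_\TT)]<\infty$.
\end{thm}

We need to know how far $Q_p$ is from $Q$. This is controlled by the fact that the ratio of quenched to annealed survival probability is bounded in $L^2$. Fix $p_*:=\mu^{-3/4}\in(p_c,1)$.

\begin{lemma}\label{lem:entropy}
If $\E[Z^2]<\infty$, then for $p_c<p\leq p_*$,
\[
\E[\theta_\TT(p)^2]\leq Cy^2\qquad\text{and}\qquad D(Q_p\Vert Q)\leq C\,\E[\min\{1,y^2K^2\}] .
\]
For $p_*<p<1$ we have $D(Q_p\Vert Q)\leq C\big(1+\log\frac1{1-y}\big)$.
\end{lemma}

\begin{proof}
A union bound gives $\theta_\TT(p)\leq p\sum_{w\in\TT_1}\theta_{\TT(w)}(p)$. Squaring and using the independence of the subtrees,
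\[
\E[\theta_\TT(p)^2]\leq\mu p^2\,\E[\theta_\TT(p)^2]+\phi''(1)y^2 .
\]
The first bound follows because $\mu p^2\leq\mu^{-1/2}<1$.

Next, $\log x\leq x-1$ gives
\[
D(Q_p\Vert Q)\leq{\rm Var}_Q(h_p)\leq z(y)^{-2}\int\big(1-z(y)h_p\big)^2\,dQ .
\]
Here $0\leq1-z(y)h_p\leq\min\{1,\sum_{i\leq K}\theta_{T^i}(p)\}$. Given $K$, the sum has second moment at most $CK^2y^2$. Since $z(y)$ is bounded away from zero for $p\leq p_*$, the second bound follows.

For the last bound, $D(Q_p\Vert Q)\leq\log(1/z(y))$, and $z(y)\geq q_0(k)(1-y)^k$ for any fixed $k$ with $q_0(k)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
By Lemmas \ref{lem:chain}$(a)$ and \ref{lem:entropy},
\begin{equation}\label{eq:entropy-sum}
\E\sum_{n\geq0}D(Q_{\beta_n}\Vert Q)\leq C+C\,\E\int_0^\infty\frac{\min\{1,y^2K^2\}}{y^2}\,dy=C+2C\,\E[K]<\infty .
\end{equation}
Kakutani's theorem \cite{kakutani} says that two infinite product measures are equivalent if their factors are equivalent and have summable squared Hellinger distances. The density is then the product of the densities of the factors. Squared Hellinger distance is at most relative entropy, and $h_p>0$. So for $\pi$-almost every $(p_n)$, the measure $\bigotimes_nQ_{p_n}$ is equivalent to $Q^{\otimes\mathbb N}$, with density $\prod_nh_{p_n}(S_n)$.

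By Proposition \ref{pr:structure}, the annealed law
\[
M(dT,d\xi):=\GW(dT)\,\nu_T(d\xi)
\]
of $(\TT,\gamma)$ is the mixture of these product measures over $\pi$. It is therefore equivalent to $Q^{\otimes\mathbb N}$, and its density is the integral in \eqref{eq:density}.

On the other hand, $W\,\UNIF_\TT(v)=\mu^{-|v|}W(v)$ and $\E[W]=1$. So \eqref{eq:many-to-one} shows that
\[
Q^{\otimes\mathbb N}(dT,d\xi)=W(T)\,\GW(dT)\,\UNIF_T(d\xi).
\]
Consequently $M$ has the almost everywhere positive density \eqref{eq:density} with respect to the measure $\GW(dT)\UNIF_T(d\xi)$. These two measures have the same first marginal, so conditioning on the tree proves the first assertion.

By convexity of relative entropy, $D(M\Vert Q^{\otimes\mathbb N})$ is at most the left side of \eqref{eq:entropy-sum}. By the chain rule it equals $D(\GW\Vert W\cdot\GW)+\E[D(\nu_\TT\Vert\UNIF_\TT)]$. Both terms are nonnegative, so the second is finite.
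\end{proof}

\subsection{Infinite variance}

\begin{thm}\label{thm:singular}
If $\mu<\infty$ and $\E[Z^2]=\infty$, then $\nu_\TT\perp\UNIF_\TT$ almost surely.
\end{thm}

Kakutani's theorem is not enough here, because a mixture of measures each singular to $Q^{\otimes\mathbb N}$ need not itself be singular to it. We need a test that does not use the pivots, and we build one from the sibling counts $K_n$. We first find their law along a limit uniform ray, without assuming $\E[Z\log Z]<\infty$. Put
\[
M'(dT,d\xi):=\GW(dT)\,\UNIF_T(d\xi),\qquad F_n(s):=1-\E[\exp(-s\mu^{-n}W)],\qquad b:=\sqrt\mu .
\]
Since $0<W<\infty$, the function $F_0$ is a distribution function on $(0,\infty)$.

\begin{lemma}\label{lem:unif}
Under $M'$, the sequence $(K_n)_{n\geq0}$ has law $\int\bigotimes_{n\geq0}q_{F_{n+1}(s)}\,dF_0(s)$. Moreover $b^nF_{n+1}(s)\to0$ for every $s>0$.
\end{lemma}

\begin{proof}
Let $v\in\TT_n$ have ancestral line $v_0,\ldots,v_n$. Then
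\[
\UNIF_\TT(v)=\int_0^\infty\mu^{-n}W(v)e^{-sW}\,ds,\qquad
W=\mu^{-n}W(v)+\sum_{j<n}\ \sum_{w\text{ sibling of }v_{j+1}}\mu^{-j-1}W(w).
\]
Apply \eqref{eq:many-to-one}. Each sibling of $v_{j+1}$ contributes a factor $1-F_{j+1}(s)$, and $\TT(v)$ contributes $F_n'(s)$. Thus
\[
M'[K_j=k_j\text{ for all }j<n]=\int_0^\infty F_n'(s)\prod_{j<n}(k_j+1)\P[Z=k_j+1]\big(1-F_{j+1}(s)\big)^{k_j}\,ds .
\]
The recursion for $W$ gives $F_j=g\circ F_{j+1}$, and hence $F_0'=F_n'\prod_{j<n}\phi'(1-F_{j+1})$. Substituting this proves the first claim. For the second, $F_n(s)\to0$, so $F_n(s)/F_{n+1}(s)\to g'(0)=\mu>b$.
\end{proof}

So a limit uniform ray sees sibling counts up to $b^n$ at their size-biased frequency, while the backbone avoids counts much larger than $1/y_n$. When the variance is infinite, there is enough mass between these two scales to tell the rays apart.

\begin{lemma}\label{lem:thresholds}
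If $\E[Z^2]=\infty$, there are deterministic $a_n>0$ such that $a_ny_n\to\infty$ in $\P$-probability and
\[
\sum_{n\geq1}\P[a_n\leq K\leq b^n]=\infty .
\]
\end{lemma}

\begin{proof}
Suppose first that $\E[\log^+K]=\infty$, and take $a_n:=b^{n/2}$. Then $a_ny_n\to\infty$ by Lemma \ref{lem:chain}$(c)$. For $K\geq1$, the number of $n\geq1$ with $b^{n/2}\leq K\leq b^n$ is at least $\log_bK-1$, so the series diverges.

Now suppose $\E[\log^+K]<\infty$. Then $\sum_n\P[K>b^n]<\infty$, and we may ignore the upper bound on $K$. Let $u_n:=\max\{y\in[0,1]:\psi(y)\leq1/n\}$, which is positive. We claim that
\begin{gather}
\lim_{\delta\to0}\ \sup_{n\geq1}\P[y_n<\delta u_n]=0,\label{eq:tight}\\
\sum_{n\geq1}\P[K\geq\Lambda/u_n]=\infty\quad\text{for every }\Lambda\geq1.\label{eq:diverge}
\end{gather}
Given these, choose $\Lambda_n\to\infty$ so slowly that $\sum_n\P[K\geq\Lambda_n/u_n]=\infty$. Then $a_n:=\Lambda_n/u_n$ has both required properties.

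To prove \eqref{eq:tight}, let $J$ be the number of jumps made up to time $n$ from states with $y\leq u_n$. By \eqref{eq:r-bounds}, $\E[J]\leq n\psi(u_n)\leq1$. Let $N$ be the number of levels in $[g(\delta u_n),g(u_n)]$. It is a Poisson variable with mean at least $\log(1/(\mu\delta))$. If $y_n<\delta u_n$, the chain has already jumped from each of these levels, so $J\geq N$. Hence, for each $l\geq1$,
\[
\P[y_n<\delta u_n]\leq\P[N<l]+1/l .
\]
Letting $\delta\to0$ and then $l\to\infty$ proves \eqref{eq:tight}.

To prove \eqref{eq:diverge}, let $V(x):=\E[\min\{K,x\}]=x\psi(1/x)$. This increases to $\E[K]=\infty$, and $V(x)/x$ is nonincreasing. On the event $K\geq\Lambda$, concavity of $\psi$ gives
\[
\#\{n\geq1:K\geq\Lambda/u_n\}=\left\lfloor\frac1{\psi(\Lambda/K)}\right\rfloor\geq\frac{K}{\Lambda V(K)}-1 .
\]
It is therefore enough to show that $\E[K/V(K);K\geq1]=\infty$. This is a classical property of variables with infinite mean (compare \cite{erickson}), and it has a short proof. On $\{K\geq1\}$, the two monotonicity properties of $V$ give $\min\{K,x\}/V(x)\leq K/V(K)$ for all $x>0$. The variable $\min\{K,x\}/V(x)$ has mean one, vanishes on $\{K=0\}$, and tends to zero as $x\to\infty$. By dominated convergence, the upper bound cannot be integrable.
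\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Set
\[
N_n:=\sum_{j=1}^n\one\{a_j\leq K_j\leq b^j\},\qquad m_n:=\sum_{j=1}^n\P[a_j\leq K\leq b^j],
\]
so that $m_n\to\infty$. We use the identity $q_y(k)=q_0(k)(1-y)^k/z(y)$ twice.

Under $M'$, condition on the mixing parameter $s$ of Lemma \ref{lem:unif}. The indicators in $N_n$ are then independent, and the $j$th has mean $(1+o(1))\P[a_j\leq K\leq b^j]$. Chebyshev's inequality shows that $N_n/m_n\to1$ in $M'$-probability.

Along the backbone, Proposition \ref{pr:structure} and $z(y_j)\geq z(y_0)$ give
\[
\E[z(y_0)N_n(\gamma)]\leq\sum_{j=1}^n\P[a_j\leq K\leq b^j]\;\E[(1-y_j)^{a_j}]=o(m_n),
\]
because $a_jy_j\to\infty$ in probability. As $z(y_0)>0$ almost surely, $N_n/m_n\to0$ in $M$-probability.

Pass to a deterministic subsequence along which both limits hold almost surely. By Fubini's theorem, for almost every $\TT$ the set of rays for which the limit is zero has $\nu_\TT$-measure one and $\UNIF_\TT$-measure zero.
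\end{proof}

The singularity is not accompanied by any loss of dimension for $\nu_\TT$.

\begin{proposition}\label{pr:dimension}
If $1<\mu<\infty$, then $-n^{-1}\log\nu_\TT(\gamma_n)\to\log\mu$ almost surely.
\end{proposition}

\begin{proof}
For $x<p_c$ we have $\P[\nu_\TT(\gamma_n)\leq x^n]\leq x^n\E[Z_n]$, which is summable. Now let $p_c<p<x<1$ and fix $k$. At most $x^{-n}$ vertices $v\in\TT_n$ have $\nu_\TT(v)\geq x^n$. If $\beta_k\leq p$, then the last $n-k$ edges of the path to $\gamma_n$ are $p$-open. Hence
\[
\P[\nu_\TT(\gamma_n)\geq x^n,\ \beta_k\leq p]\leq p^{n-k}x^{-n},
\]
which is also summable in $n$. Almost surely $\beta_k\leq p$ for some $k$, so the Borel-Cantelli lemma finishes the proof.
\end{proof}

When $\E[Z\log Z]=\infty$, A\"{\i}d\'ekon \cite{aidekon} showed that $\UNIF_\TT$ has dimension zero. In that case Proposition \ref{pr:dimension} gives a second proof of Theorem \ref{thm:singular}.

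\subsection{Limit laws}

We return to a general offspring law with $1<\mu<\infty$.

\begin{thm}\label{thm:transfer}
Let $k_n/\log n\to\infty$, and let $f_n$ be measurable functions from weighted rooted trees to $[-1,1]$. Let $X_n$ be the value of $f_n$ on the weighted tree $\TT(\gamma_{k_n})$. Then $\E_\TT[X_n]-\E[X_n]\to0$ almost surely.
\end{thm}

We will cut the tree at depth $k_n$. The first lemma says that the invasion measure is spread over many of the resulting subtrees. It takes the place of \cite[Proposition 3.8]{michelen}.

\begin{lemma}\label{lem:spread}
For all $k$, $\E\sum_{v\in\TT_k}\nu_\TT(v)^2\leq Ce^{-ck}$.
\end{lemma}

\begin{proof}
Put a second, independent family of weights $U'$ on $\TT$, with backbone $\gamma'$ and pivots $\beta_n'$. The expectation equals $\P[\gamma_k=\gamma_k']$. If $\gamma_k=\gamma_k'$ and $\beta'_{\lfloor k/2\rfloor}\leq p_*$, then $U'(\gamma_j)\leq p_*$ for $\lfloor k/2\rfloor<j\leq k$. The latter event has probability at most $p_*^{k/2}$, since $U'$ is independent of $\gamma$ given $\TT$. Lemma \ref{lem:chain}$(b)$ bounds $\P[\beta'_{\lfloor k/2\rfloor}>p_*]$.
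\end{proof}

The generations before the cut can still influence what happens beyond it, through the pivot. The next result shows that this influence dies out. Let $\Delta_k(\TT)$ be the total variation distance between the laws of $(\beta_n)_{n\geq k}$ under $\P_\TT$ and under $\P$.

\begin{proposition}\label{pr:pivots}
For almost every $\TT$, the law of $\boldsymbol\beta$ under $\P_\TT$ is absolutely continuous with respect to $\pi$, and $\Delta_k(\TT)$ decreases to zero.
\end{proposition}

\begin{proof}
Fix a sequence $(p_j)$ in $(p_c,1)$ for which the corresponding values $y_j$ satisfy the conclusion of Lemma \ref{lem:chain}$(c)$. Write $z_j:=z(y_j)$, so that $z_j\to1$, and define
\[
R_n:=\sum_{v\in\TT_n}\ \prod_{j<n}\mu^{-1}h_{p_j}(S_j(v)).
\]
By \eqref{eq:many-to-one}, $\E[R_n]=1$. The first $n$ generations are determined by $S_0(\gamma),\ldots,S_{n-1}(\gamma)$, so Proposition \ref{pr:structure} gives
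\begin{equation}\label{eq:Rn}
\P[\TT\in A\mid\boldsymbol\beta=(p_j)]=\E[R_n\one_A]\qquad\text{for }A\in\T_n .
\end{equation}

We bound $\E[R_n^2]$ by expanding it as a sum over pairs $(v,v')$. For the terms with $v=v'$, bound one of the two products using $h_{p_j}\leq1/z_j$. These terms contribute at most $\prod_{j<n}(\mu z_j)^{-1}$.

Otherwise let $u$ be the last common ancestor of $v$ and $v'$, at depth $k<n$, and let $w\neq w'$ be the children of $u$ leading to them. Bound the factors of $v'$ with $j\leq k$ by $(\mu z_j)^{-1}$. Bound the factor of $v$ with $j=k$ by
\[
(\mu z_k)^{-1}\prod_{x}\big(1-p_k\theta_{\TT(x)}(p_k)\big),
\]
where $x$ ranges over the children of $u$ other than $w$ and $w'$. The factors that remain depend on disjoint parts of the tree. Those with $j>k$ depend on $\TT(w)$ and on $\TT(w')$, and their sums over $v$ and over $v'$ each have mean one. The factors of $v$ with $j<k$ do not involve $\TT(u)$, and their sum over $u$ has mean one. The product over $x$, summed over $(w,w')$, has mean $\phi''(1-y_k)$. Therefore
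\[
\E[R_n^2]\leq\prod_{j<n}\frac1{\mu z_j}+\sum_{k<n}\frac{\phi''(1-y_k)}{\mu z_k}\prod_{j\leq k}\frac1{\mu z_j}.
\]
Since $(l-1)y(1-y)^{l-2}\leq1$ for $l\geq2$, we have $\phi''(1-y_k)\leq\mu/y_k=e^{o(k)}$. The $k$th summand is thus at most $\mu^{-k+o(k)}$, and $C_*:=\sup_n\E[R_n^2]$ is finite.

By Cauchy-Schwarz, \eqref{eq:Rn} is at most $(C_*\GW[A])^{1/2}$. This bound extends to all measurable $A$ by the monotone class theorem. So, for $\pi$-almost every pivot sequence, the conditional law of $\TT$ is absolutely continuous with respect to $\GW$. By Fubini's theorem the law of $(\TT,\boldsymbol\beta)$ has a density $R$ with respect to $\GW\otimes\pi$. Then $R(\TT,\cdot)$ is the density of the quenched law of $\boldsymbol\beta$, and
\[
\Delta_k(\TT)=\tfrac12\,\E_\pi\Big|\E_\pi\big[R(\TT,\cdot)\mid\beta_k,\beta_{k+1},\ldots\big]-1\Big| .
\]
This decreases to zero by the reverse martingale theorem and Lemma \ref{lem:chain}$(d)$.
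\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Write $k=k_n$ and $G_n(\TT):=\E_\TT[X_n]$. We show that $G_n$ is close to $\E[G_n\mid\T_k]$, and that the latter is close to $\E[X_n]$.

Given $\T_k$, the variable $G_n$ is a function of the independent trees $\TT(v)$, $v\in\TT_k$. Let $\TT^v$ be obtained by resampling $\TT(v)$, and give $\TT$ and $\TT^v$ the same weights outside this subtree. If neither backbone passes through $v$, then the two backbones agree. To see this, start from the tree in which $\beta(v)$ is smaller, and let $u$ be the last ancestor of $v$ on its backbone. Raising $\beta(v)$ can only raise the score of a losing child of $u$. This changes neither the winner at $u$ nor $\beta(u)$, and hence changes no earlier choice.

It follows that $|G_n(\TT)-G_n(\TT^v)|\leq2\nu_\TT(v)+2\nu_{\TT^v}(v)$. The Efron-Stein inequality and Lemma \ref{lem:spread} give
\[
\E\big[\Var[G_n\mid\T_k]\big]\leq\frac12\,\E\sum_{v\in\TT_k}\big(G_n(\TT)-G_n(\TT^v)\big)^2\leq8\,\E\sum_{v\in\TT_k}\nu_\TT(v)^2\leq Ce^{-ck_n}.
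\]
These bounds have a finite sum, so $G_n-\E[G_n\mid\T_{k_n}]\to0$ almost surely.

Next, condition on $\T_k$, on the weights up to depth $k$, and on $(\beta(v))_{v\in\TT_k}$. These data determine $\gamma_k$. Given them, the weighted tree $\TT(\gamma_k)$ is a weighted Galton-Watson tree conditioned to have $\beta=\beta_k$ at its root. Let $\bar f_n(p)$ be the annealed mean of $f_n$ given $\beta(\rtt)=p$. Then
\[
\E[G_n\mid\T_k]=\E\big[\E_\TT[\bar f_n(\beta_k)]\,\big|\,\T_k\big],\qquad \E[X_n]=\E[\bar f_n(\beta_k)] .
\]
These differ by at most $2\E[\Delta_k\mid\T_k]$, and so by at most $2\E[\Delta_l\mid\T_k]$ for any $l\leq k$. For fixed $l$ the last quantity converges almost surely to $2\Delta_l$ as $k\to\infty$. Letting $l\to\infty$ and applying Proposition \ref{pr:pivots} proves the theorem.
\end{proof}

It remains to deduce Corollary \ref{cor:levels}. The annealed computation in its proof follows the one for regular trees in \cite{AGHS}. The annealed convergence of the pivots to $L$ on Galton-Watson trees is from \cite{MPR-invasion}; we include a short derivation that uses only a second moment.

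\begin{proof}[Proof of Corollary \ref{cor:levels}]
Since $\phi''(1)<\infty$, Taylor expansion gives $r(y)\sim t/\lambda$ as $t=g(y)\to0$. By \eqref{eq:r-bounds} we also have $ct\leq r(y)\leq Ct$ on $(0,1)$.

We first find the limit of the pivots. Let $\{x_i\}$ be a Poisson process of intensity $dx/x$ on $(0,\infty)$, with independent standard exponential marks $E_i$. For each $n$, realize the chain by taking as levels the points $\lambda x_i/n$ that lie in $(0,1)$, with holding times $\lceil E_i/(-\log(1-r))\rceil$. After division by $n$, the $i$th holding time converges to $E_i/x_i$ and is at most $C(1+E_i)/x_i$. This bound is almost surely summable over $\{i:x_i>\delta\}$ for each $\delta>0$. The decreasing step function that spends time $E_i/x_i$ at $x_i$ has the law of $L$, since the values of $L$ form a Poisson process of intensity $dx/x$ and $L$ leaves $x$ at rate $x$. So in this coupling, almost surely,
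\begin{equation}\label{eq:envelope}
n\,r(y_{\lfloor nu\rfloor})\to L(u)\qquad\text{for all but countably many }u>0 .
\end{equation}

We next compute the annealed Laplace transform. Inside $\TT(\gamma_j)$ the invasion takes no edge heavier than $\beta_j$. It does take a backbone edge of weight exactly $\beta_j$, at the step where the pivot next decreases, and before doing so it exhausts all lighter available edges. The invaded vertices in the losing branches at $\gamma_j$ are therefore exactly those joined to $\gamma_j$ by $\beta_j$-open paths. If $B_{j,n}$ is the number of these at depth $n$, then $\II_n=1+\sum_{j<n}B_{j,n}$. The summands are independent given $\boldsymbol\beta$, by Proposition \ref{pr:structure}.

Fix $j$, and write $p=\beta_j$, $y=y_j$ and $t=t_j$. For $s\in[0,1]$, let $d_i$ be the annealed expectation of $1-s^{Y_i}$ on the event that the $p$-open cluster of the root is finite, where $Y_i$ is the size of that cluster at depth $i$. Then $d_0=(1-t)(1-s)$. Conditioning on the first generation, and using the convexity of $\phi$,
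\begin{equation}\label{eq:d}
d_{i+1}=\phi(1-y)-\phi(1-y-pd_i)\leq(1-r(y))\,d_i .
\end{equation}
Proposition \ref{pr:structure}$(b)$ gives
\begin{equation}\label{eq:bush}
\E[s^{B_{j,n}}\mid\boldsymbol\beta]=\frac{\phi'(1-y-p\,d_{n-j-1})}{\phi'(1-y)} .
\end{equation}

Take $s=e^{-\tau\lambda/n}$, so that $d_i\leq\tau\lambda/n$ for all $i$. Take $j=\lfloor nu\rfloor$ for some $u\in(0,1)$ at which \eqref{eq:envelope} holds. Expanding \eqref{eq:d} to second order gives, uniformly in $i$,
\[
d_{i+1}=(1-r(y))d_i-(\lambda^{-1}+o(1))d_i^2 .
\]
Hence $nd_i/\lambda$ is an Euler approximation, with step $1/n$, to the solution of $w'=-L(u)w-w^2$ with $w(0)=\tau$. This solution is
\[
w_u(x)=\frac{\tau L(u)e^{-xL(u)}}{L(u)+\tau(1-e^{-xL(u)})}.
\]
Since $p\phi''(1)/\mu\to2/\lambda$, we deduce from \eqref{eq:bush} that
\[
-n\log\E[s^{B_{j,n}}\mid\boldsymbol\beta]\to2w_u(1-u).
\]
For large $n$ the left side is bounded uniformly over all $j<n$ with $y_j\leq1/2$. The remaining indices change $\log\E[s^{\II_n}\mid\boldsymbol\beta]$ by an amount tending to zero in probability. Indeed, their number is almost surely finite, $y_0<1$, and the laws of these two quantities do not depend on $n$. By dominated convergence,
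\begin{equation}\label{eq:annealed-limit}
\E[s^{\II_n}]\to\E\exp\Big(-2\int_0^1w_u(1-u)\,du\Big).
\end{equation}
The same bounds show that omitting the first $o(n)$ summands $B_{j,n}$ does not change this limit.

Finally we pass to the quenched law. For $2^l\leq n<2^{l+1}$ put $k_n:=l^2$, and for large $n$ let $\II_n'$ be the number of invaded descendants of $\gamma_{k_n}$ at depth $n$. This is a function of the weighted tree $\TT(\gamma_{k_n})$. By Theorem \ref{thm:transfer}, $\E_\TT[s^{\II_n'}]$ converges almost surely to the limit in \eqref{eq:annealed-limit}.

We claim that, $\P$-almost surely, $\II_n'=\II_n$ for all large $n$. From a state $t>\delta$, the chain jumps into $(0,\delta]$ with probability $r\delta/t\leq C\delta$. So $\P[t_j\leq\delta]\leq C(j+1)\delta$, and by the Borel-Cantelli lemma $t_j>j^{-3}$ for all large $j$. Let $A_l$ be the event that $B_{j,2^l}>0$ for some $j<l^2$. Equations \eqref{eq:d} and \eqref{eq:bush} with $s=0$ show that, almost surely for all large $l$,
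\[
\P[A_l\mid\boldsymbol\beta]\leq\frac{l^2\phi''(1)}{\phi'(1-y_0)}\exp\big(-c\,l^{-6}(2^l-l^2)\big).
\]
This is summable in $l$, so only finitely many $A_l$ occur. Off $A_l$ we have $\II_n'=\II_n$ for $2^l\leq n<2^{l+1}$, which proves the claim.

By Fubini's theorem, $\P_\TT[\II_n'\neq\II_n]\to0$ for almost every $\TT$. The stated limit thus holds almost surely for all rational $\tau$ simultaneously. It extends to all $\tau\geq0$ because both sides are monotone in $\tau$ and the right side is continuous.
\end{proof}

\end{document}
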